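\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{re}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title[Nonsingularity of partial correlation hypersurfaces]{A short proof
of Draisma's criterion\\ for partial correlation hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Draisma's nonsingularity criterion for partial
correlation hypersurfaces in directed Gaussian graphical models. Through
every point of the parameter space we construct a line along which the
relevant submatrix of the covariance matrix changes in only one column,
so that its determinant is an affine function with positive slope. The
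argument uses just the equations of the model and needs no trek systems.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:Introduction}

\subsection*{DAGs}
Throughout, $G=(V,D)$ is a finite directed acyclic graph (DAG), and
$u \to v$ means that $(u,v) \in D$. In that case $u$ is a \emph{parent}
of $v$ and $v$ is a \emph{child} of $u$. A vertex is \emph{below} $u$ if
it can be reached from $u$ along a directed path with at least one edge.
For $S \subseteq V$ we abbreviate $S \cup \{v\}$ to $S+v$.

\subsection*{Directed Gaussian graphical models}
Fix a random vector $\epsilon \sim \mathcal{N}(0,I)$ indexed by $V$. Each
parameter vector $a \in \RR^D$ determines a Gaussian vector $X=X(a)$
through the equations
\begin{equation} \label{eq:model}
X_v-\sum_{u:\,u \to v} a_{uv} X_u=\epsilon_v \qquad (v \in V).
\end{equation}
We denote its covariance matrix by $\Sigma$, and the submatrix with rows
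in $P$ and columns in $Q$ by $\Sigma[P,Q]$.

\subsection*{Partial correlation hypersurfaces}
Fix two distinct vertices $i,j$ and a set $S \subseteq V$ containing
neither of them, and consider the polynomials in $a$ given by
\[ f:=\det \Sigma[S+i,S+j] \quad\text{and}\quad
   h:=\det \Sigma[S+i,S+i]. \]
We list $S$ first, in the same order for rows and columns; other orders
affect only signs. The polynomial $f$ is the numerator of the partial
correlation of $X_i$ and $X_j$ given $(X_s)_{s \in S}$, and its zero set
$H_f \subseteq \RR^D$ is called a \emph{partial correlation
hypersurface}. It is \emph{nonsingular} if the gradient of $f$ is nonzero
at each of its points. Lin, Uhler, Sturmfels and B\"uhlmann \cite{LUSB14}
studied the singularities of $H_f$ because they govern the volume of the
set of parameters with small partial correlation, where the PC algorithm
may return the wrong graph.

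\subsection*{Main result}
Our aim is a new proof of the following theorem and its corollary, both
due to Draisma \cite{Dra19}.

\begin{thm} \label{thm:main}
Suppose that $i \to j$, and that $i \to s$ whenever $s \in S$ lies below
$j$. Then the gradient of $f$ vanishes nowhere on $\RR^D$. In particular,
$H_f$ is nonsingular.
\end{thm}

\begin{cor} \label{cor:complete}
In the complete DAG on $\{1,\ldots,n\}$, whose edges are the pairs
$(u,v)$ with $u<v$, every partial correlation hypersurface is
nonsingular.
\end{cor}

The corollary answers a question from \cite{LUSB14}, where the cases
$n \leq 6$ were settled by computer \cite[Theorem 4.1]{LUSB14}. The only
earlier proof of the theorem that we know of is the one in \cite{Dra19}.
It shows that the positive polynomial $h$ lies in the ideal generated by
the partial derivatives of $f$. To do so, it starts from the expansion of
minors of $\Sigma$ over trek systems \cite{STD10} and proves four lemmas
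about these systems, the last by a tail-swapping involution.

We keep Draisma's choice of $h$, but we expand no minor and compute none
of the individual partial derivatives. Instead, we raise $a_{ij}$ by $t$.
This adds $tX_i$ to $X_j$, and multiples of $X_i$ to the variables below
$j$. At each $s \in S$ below $j$, the edge $i \to s$ lets us cancel that
multiple. The net effect on $f$ is to add $th$.

\subsection*{Organisation}
Section~\ref{sec:Background} recalls why \eqref{eq:model} has a unique
solution and points to related substitutions in the literature. The proof
is in Section~\ref{sec:Proof}. Section~\ref{sec:Shape} contains a
by-product and two examples.

\section{Background} \label{sec:Background}

\subsection*{Solving the equations}
Order $V$ so that parents precede their children; recursions and
inductions over $V$ will follow this order. The linear system
\eqref{eq:model} is then triangular with ones on the diagonal. So it has
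a unique solution $X(a)=M\epsilon$, where $M$ is an invertible matrix
whose entries are polynomials in $a$, and $\Sigma=MM^T$ is positive
definite. This is all the background that the proof needs.

\subsection*{Action by shears}
In their study of the symmetries of graphical models, Draisma and
Zwiernik \cite[\S 4.1 of the arXiv version]{DZ17} show that the shear
$X_j \mapsto X_j+tX_i$ preserves the model if $i \to j$ and every child
of $j$ is a child of $i$. Lemma~\ref{lm:line} is a variant of this under
the weaker hypothesis of the theorem: we allow the variables outside
$S+i+j$ to move as well, by amounts that depend on $a$. The idea of
describing the addition of an edge as a substitution in the variables
also appears in work of Yao and Evans \cite[\S 4]{YE22}.

\section{Proof of the theorem} \label{sec:Proof}

Assume the hypothesis of Theorem~\ref{thm:main}, fix $a \in \RR^D$, and
write $X=X(a)$.

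\begin{lm} \label{lm:line}
There is a $b \in \RR^D$ such that, for all $t \in \RR$, replacing $a$ by
$a+tb$ turns $X_j$ into $X_j+tX_i$ and leaves $X_v$ unchanged for all
$v \in S+i$.
\end{lm}

\begin{proof}
Define real numbers $c_v$ recursively by
\[ c_j:=1, \qquad c_s:=0 \ \text{ for } s \in S, \qquad
   c_v:=\sum_{u:\,u \to v} a_{uv}c_u \ \text{ for } v \notin S+j. \]
By induction, $c_v=0$ unless $v$ equals $j$ or is below $j$. In
particular $c_i=0$, because $i \to j$ and $G$ is acyclic. For $v \in V$
put
\[ b_{iv}:=c_v-\sum_{u:\,u \to v} a_{uv}c_u. \]
If $v \notin S+j$, this is zero by the definition of $c_v$. If $v \in S$
is not below $j$, it is zero because every term is. All other $v$ are
children of $i$ by hypothesis. So the numbers $b_{iv}$, together with
$b_{uv}:=0$ for $u \neq i$, define a vector $b \in \RR^D$.

Now set $Y_v:=X_v+tc_vX_i$. Then $Y_i=X_i$, so \eqref{eq:model} gives
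\[ Y_v-\sum_{u:\,u \to v} a_{uv}Y_u
   =\epsilon_v+tb_{iv}X_i=\epsilon_v+tb_{iv}Y_i \qquad (v \in V). \]
These are the equations \eqref{eq:model} for the parameter vector $a+tb$.
Hence $X(a+tb)=Y$, and the lemma follows since $c_j=1$ and $c_v=0$ for
$v \in S+i$.
\end{proof}

\begin{proof}[Proof of the theorem]
Replace $a$ by $a+tb$ as in the lemma. Only the last column of
$\Sigma[S+i,S+j]$ changes: its entry in row $v$ becomes
$\Cov(X_v,X_j)+t\Cov(X_v,X_i)$. The determinant is linear in that column,
so
\begin{equation} \label{eq:line}
f(a+tb)=f(a)+t\,h(a).
\end{equation}
As $\Sigma$ is positive definite, $h(a)>0$. Thus $f$ has a nonzero
directional derivative at the arbitrary point $a$.
\end{proof}

\begin{proof}[Proof of the corollary]
Since $\Sigma$ is symmetric, interchanging $i$ and $j$ does not change
$f$, so we may take $i<j$. Then $j$ and all vertices below it are
children of $i$, and the theorem applies.
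\end{proof}

\begin{re}
The argument also gives the two supplements to the theorem in
\cite{Dra19}. First, the $b_{iv}$ are polynomials in $a$, and
differentiating \eqref{eq:line} at $t=0$ yields
\[ h=\sum_{v:\,i \to v} b_{iv}\,\frac{\partial f}{\partial a_{iv}}, \]
so $h$ lies in the ideal generated by the partial derivatives of $f$.
Second, the lemma does not use the distribution of $\epsilon$. So the
theorem holds when the $\epsilon_v$ have unequal variances, and indeed
for any positive definite covariance matrix of $\epsilon$, whether this
matrix is fixed or treated as a further parameter.
\end{re}

\section{An implication for the shape of the hypersurface}
\label{sec:Shape}

The lines from Lemma~\ref{lm:line} also describe $H_f$ globally.

\begin{prop}
Under the hypothesis of Theorem~\ref{thm:main}, the real algebraic
variety $H_f$ is isomorphic to $\RR^{|D|-1}$. In particular, it is
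connected.
\end{prop}

\begin{proof}
Write $b(a)$ for the vector constructed in Lemma~\ref{lm:line}. The
parameters $a_{iv}$ enter that construction only multiplied by $c_i=0$,
and they are the only parameters that move along the line $a+\RR b(a)$.
So $b$ is constant on each such line, and these lines partition $\RR^D$.
Moreover $b_{ij}=1$, since $c_u=0$ for every parent $u$ of $j$. By this
and \eqref{eq:line}, each line meets both the hyperplane
$L:=\{a_{ij}=0\}$ and $H_f$ in exactly one point. Therefore the maps
\[ H_f \to L,\quad a \mapsto a-a_{ij}\,b(a)
   \qquad\text{and}\qquad
   L \to H_f,\quad a \mapsto a-\frac{f(a)}{h(a)}\,b(a) \]
are mutually inverse. They are regular because $h$ has no real zeros.
\end{proof}

Our first example illustrates the construction, and the second shows what
can happen when an edge $i \to s$ is missing.

\begin{ex}
Let $G$ have the edges $1 \to 2 \to 3 \to 4$ and $1 \to 4$, and take
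$i=1$, $j=2$, $S=\{4\}$. With $p:=a_{23}a_{34}$ we have
$c=(0,1,a_{23},0)$, $b_{12}=1$ and $b_{14}=-p$, while
\[ f=a_{12}(1+a_{34}^2)-a_{14}\,p \quad\text{and}\quad
   h=1+a_{34}^2+p^2. \]
Adding $t$ to $a_{12}$ and $-tp$ to $a_{14}$ visibly adds $th$ to $f$.
\end{ex}

\begin{ex}
Let $G$ have the edges $1 \to 3$, $2 \to 3$, $2 \to 4$, $3 \to 4$, and
take $i=1$, $j=3$, $S=\{4\}$; compare \cite[Example 4.8]{LUSB14} and its
discussion in \cite{Dra19}. A change in $a_{13}$ now reaches $X_4$, and
there is no edge $1 \to 4$ with which to cancel it. Here
\[ f=a_{13}\,(1+a_{24}^2+a_{23}a_{24}a_{34}), \]
and $H_f$ is singular wherever both factors vanish, for instance at
$a_{13}=0$, $a_{23}=a_{24}=1$, $a_{34}=-2$.
\end{ex}

\end{document}
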